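\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CMRD}{\C^{\mathrm{MRD}}}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Bounds and Optimal Extensions for\\ Lifted MRD Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etzion and Silberstein gave two upper bounds on the size of a constant
dimension code which contains a lifted maximum rank distance (MRD)
code, together with codes which attain them. A short, self-contained
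proof of the bounds and of their attainment is presented. The main
simplification is in the longest part, the construction in dimension
three. There, one equation in a finite field and a coloring with five
colors replace two multilevel constructions based on Ferrers diagram
codes and pending dots. The restriction on the field size is also
removed: the first bound is attained in dimension three for every $q$
and every length $n\geq 6$.
\end{abstract}

\begin{IEEEkeywords}
constant dimension codes, lifted MRD codes, parallelisms, rank-metric
codes.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $q$ be a prime power and let $\cG_q(n,k)$ be the
set of $k$-dimensional subspaces of $\F_q^n$. Its size is the Gaussian
coefficient $\Gauss{n}{k}$. The \emph{subspace distance} between two of
its elements is
$$
d_S(X,Y)=2k-2\dim(X\cap Y).
$$
An $(n,M,d,k)_q$ \emph{code} consists of $M$ elements of $\cG_q(n,k)$
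at pairwise distance at least $d$, and $\cA_q(n,d,k)$ is the largest
possible $M$. Such codes correct errors in random network
coding~\cite{KK}.

Suppose that $1\leq\delta\leq k\leq n-k$. An \emph{MRD code} $\cC$ is a
set of $q^{(n-k)(k-\delta+1)}$ matrices in $\F_q^{k\times(n-k)}$, any
two of which differ by a matrix of rank at least
$\delta$~\cite{Del78,Gab85}. We do not require $\cC$ to be linear. The
row spaces of the matrices $[I_k~A]$, $A\in\cC$, form a code with
distance $2\delta$~\cite{SKK08}. It is called a \emph{lifted MRD code},
or an $(n,k,\delta)_q$ $\CMRD$.

Etzion and Silberstein~\cite{EtSi13} asked how large a code which
contains $\CMRD$ can be. Their main result has four parts.
\begin{enumerate}
\item[(a)] For $k\geq3$, an $(n,M,2(k-1),k)_q$ code which contains an
$(n,k,k-1)_q$ $\CMRD$ satisfies
\begin{equation}
\label{eq:first}
M\leq q^{2(n-k)}+\cA_q(n-k,2(k-2),k-1).
\end{equation}
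\item[(b)] An $(n,M,2k,2k)_q$ code which contains an $(n,2k,k)_q$
$\CMRD$ satisfies
\begin{align}
M\leq{}& q^{(n-2k)(k+1)}
+\Gauss{n-2k}{k}\frac{q^n-q^{n-2k}}{q^{2k}-q^k}\nonumber\\
&+\cA_q(n-2k,2k,2k).\label{eq:second}
\end{align}
\item[(c)] For $k=3$, equality is possible in~(\ref{eq:first}) when
$q^2+q+1$ is at least $n-4$ ($n$ odd) or $n-3$ ($n$ even). Over smaller
fields there are codes which come close to equality.
\item[(d)] For $n=8$ and $2k=4$, equality is possible
in~(\ref{eq:second}) for every $q$.
\end{enumerate}

Parts (a), (b), and (d) have been revisited several times. Honold,
Kiermaier, and Kurz~\cite{HKK} gave a short derivation of the design
property on which the bounds rest. Heinlein~\cite{Hei} and
Kurz~\cite{Kur} extended the bounds to other parameters, and Heinlein
and Kurz~\cite{HeKu} generalized the code in~(d) to the coset
construction.

Part (c) needs the most machinery. Its proof in~\cite{EtSi13} combines
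the multilevel construction and the optimal Ferrers diagram rank-metric
codes of~\cite{EtSi09}, the pending dots of Trautmann and
Rosenthal~\cite{TrRo10}, and a one-factorization or
near-one-factorization of $K_{n-3}$. A second construction is needed
for small fields. For $q=2$ this approach gives equality only for
$n\leq 11$; see also~\cite{AHL}. There is a geometric construction for
$n=7$ by Honold and Kiermaier~\cite{HoKi}. Alfarano, Neri, and
Toesca~\cite{ANT} construct codes of the required kind from proper
colorings of Grassmann graphs, but in the present setting enough colors
are available only for $n\leq7$.

In this paper we prove all four parts using only linear algebra and
basic facts about finite fields. The new ingredient is the proof
of~(c). Each added codeword is written down by one formula,
equation~(\ref{eq:z}), and the distance is checked by subtracting two
instances of this formula. The argument gives equality
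in~(\ref{eq:first}) for $k=3$ with no condition on $q$. To our
knowledge this was not known, and it settles the case $k=3$ of the
second open problem in~\cite{EtSi13}.

For the other parts we claim no new method. The proof of~(a) is the
known one. The proof of~(b) condenses the double counting
of~\cite{EtSi13,Hei,Kur} into one count of pairs, with no auxiliary
unknowns and no inequality between Gaussian coefficients. The code
in~(d) is that of~\cite{EtSi13}. We verify it for all $q$ at once, and
we also prove the existence of the parallelism on which it depends.

The paper proceeds as follows. Section~\ref{sec:MRD} describes the
subspaces which can be added to a lifted MRD code.
Section~\ref{sec:bounds} contains the proofs of (a) and~(b). The
constructions for (c) and (d) are in Sections~\ref{sec:three}
and~\ref{sec:four}, and Section~\ref{sec:conclude} lists some remaining
questions.

\section{Lifted MRD codes and their extensions}
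\label{sec:MRD}

In this section we isolate the one property of lifted MRD codes that is
needed later. Given an $(n,k,\delta)_q$ $\CMRD$, put $m=n-k$ and let
$W$ be the space of vectors in $\F_q^n$ whose first $k$ entries are
zero. We write $u||w$ for concatenation and identify $\mathbf{0}||w\in
W$ with $w\in\F_q^m$. The following lemma is known~\cite{EtSi13,Hei},
and the bijection in its proof is taken from~\cite[Sec.~2]{HKK}.

\begin{lemma}
\label{lem:extend}
A subspace $X\in\cG_q(n,k)$ is at distance at least $2\delta$ from all
codewords of $\CMRD$ if and only if $\dim(X\cap W)\geq\delta$.
\end{lemma}

\begin{IEEEproof}
Every $Y\in\CMRD$ meets $W$ trivially, so
$\dim(X\cap Y)+\dim(X\cap W)\leq k$. This proves sufficiency.

Now let $\dim(X\cap W)<\delta$ and put $t=k-\delta+1$. Then $X$
contains the rows of a matrix $[Z~B]$, where $Z$ is a $t\times k$
matrix of rank $t$. The map $A\mapsto ZA$ from $\cC$ to
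$\F_q^{t\times m}$ is injective, since $Z(A-A')=0$ gives
$\rank(A-A')\leq k-t<\delta$. Both sets have $q^{tm}$ elements, so
$B=ZA$ for some $A\in\cC$. The $t$ independent rows of
$[Z~B]=Z[I_k~A]$ then lie in a codeword of $\CMRD$, whose distance from
$X$ is therefore less than $2\delta$.
\end{IEEEproof}

\begin{remark}
Let $s\leq t$. By completing $s$ independent rows to $t$ independent
rows, the same bijection shows that an $s$-dimensional subspace which
meets $W$ trivially lies in exactly $q^{m(t-s)}$ codewords of $\CMRD$.
The cases $s=2$ and $s=t$ are the incidence properties of the
transversal design and the subspace transversal design
of~\cite{EtSi13}. We will not need these designs.
\end{remark}

\section{Upper bounds on the size of an extension}
\label{sec:bounds}

In this section we derive both bounds from Lemma~\ref{lem:extend}. The
first term of each bound is $|\CMRD|$, so only the other codewords have
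to be counted. The first proof is the argument used in~\cite{Hei,ANT}.

\begin{theorem}
\label{thm:first}
Let $k\geq3$. Inequality~(\ref{eq:first}) holds for every
$(n,M,2(k-1),k)_q$ code $\C$ which contains an $(n,k,k-1)_q$ $\CMRD$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:extend} we can choose a $(k-1)$-dimensional subspace
of $X\cap W$ for each $X\in\C\setminus\CMRD$. The subspaces chosen for
two different codewords meet in dimension at most $1<k-1$. Hence they
are distinct, and they form a code in $W$ with distance at least
$2(k-2)$.
\end{IEEEproof}

\begin{theorem}
\label{thm:second}
Inequality~(\ref{eq:second}) holds for every $(n,M,2k,2k)_q$ code $\C$
which contains an $(n,2k,k)_q$ $\CMRD$.
\end{theorem}

\begin{IEEEproof}
Here $\dim W=n-2k$, so at most $\cA_q(n-2k,2k,2k)$ codewords lie in
$W$. Consider the $\Gauss{n-2k}{k}(q^n-q^{n-2k})$ pairs $(Y,v)$, where
$Y$ is a $k$-dimensional subspace of $W$ and $v\in\F_q^n\setminus W$. A
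pair spans a space of dimension $k+1$, so it lies in at most one
codeword.

It suffices to show that each $X\in\C\setminus\CMRD$ with
$X\not\subseteq W$ contains at least $q^{2k}-q^k$ pairs. By
Lemma~\ref{lem:extend}, $\dim(X\cap W)\geq k$. If equality holds, $X$
contains exactly $q^{2k}-q^k$ pairs. Otherwise there are at least two
choices for $Y$, and at least half of the $q^{2k}$ vectors of $X$ can
serve as~$v$.
\end{IEEEproof}

\section{Construction for $(n,M,4,3)_q$ codes}
\label{sec:three}

In this section $k=3$, $\delta=2$, and $m=n-3$, so
that~(\ref{eq:first}) reads $M\leq q^{2m}+\Gauss{m}{2}$. Subspaces of
dimensions two and three will be called \emph{lines} and \emph{planes}.
By Lemma~\ref{lem:extend}, the bound is attained if each line of $W$
can be extended to a plane so that the extensions of any two lines meet
in dimension at most one. As in Constructions I and II
of~\cite{EtSi13}, we assume that $n\geq8$. The lengths 6 and 7 are
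treated in Remark~\ref{rem:small}.

\subsection{Preliminaries for the construction}

Number the positions of $W=\F_q^m$ by $0,1,\ldots,m-1$. The
\emph{degree} of a nonzero vector is its last nonzero position. By
Gaussian elimination, exactly $r$ degrees occur in a subspace of
dimension $r$. A line with degrees $i>j$ has a unique \emph{reduced
basis} $x,y$, in which $x$ has degree $i$, $y$ has degree $j$,
$x_i=y_j=1$, and $x_j=0$.

Fix $\alpha$ with $\F_q(\alpha)=\F_{q^{m-2}}$. Its minimal polynomial
over $\F_q$ has degree $m-2\geq3$. For a set $P$ of two positions and
$w\in W$, let $(\bar w_0,\ldots,\bar w_{m-3})$ be what remains of $w$
when the entries in $P$ are deleted, and put
$$
\varphi_P(w)=\bar w_0+\bar w_1\alpha+\cdots+\bar w_{m-3}\alpha^{m-3}.
$$
The linear map $\varphi_P$ takes the vectors which vanish on $P$
bijectively onto $\F_{q^{m-2}}$.

Finally, fix five nonzero vectors $u_0,\ldots,u_4\in\F_q^3$, no two of
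them proportional. This is possible since $q^2+q+1\geq7$.

\subsection{The construction}

\textbf{Construction A:} Let $L$ be a line of $W$ with degrees $i>j$
and reduced basis $x,y$, and put $P=\{i,j\}$. Let $z\in W$ be the
vector which vanishes on $P$ and satisfies
\begin{equation}
\label{eq:z}
\varphi_P(z)=\alpha\,\varphi_P(x)+\alpha^2\varphi_P(y)
+\alpha^{i+2}+\alpha^{j+2}.
\end{equation}
Give $L$ the \emph{color}
\begin{equation}
\label{eq:color}
c=\bigl(\max\{i,m-5\}+\max\{j,m-5\}\bigr)\bmod 5,
\end{equation}
and let $X_L=L+\Span{u_c||z}$. The code consists of an arbitrary
$(n,3,2)_q$ $\CMRD$ and all the planes $X_L$.

\begin{example}
Let $q=2$, $n=9$, and $\alpha^4=\alpha+1$. For $x=(101100)$ and
$y=(110000)$ we have $i=3$, $j=1$, $c=4$, $\varphi_P(x)=1+\alpha$, and
$\varphi_P(y)=1$. Equation~(\ref{eq:z}) gives
$\varphi_P(z)=\alpha^2+\alpha^3$, so $z=(000011)$.
\end{example}

\begin{remark}
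Sorting the lines by $P$, and letting the third basis vector depend
linearly on the other two, are ideas from~\cite{EtSi09,EtSi13}. The
rule~(\ref{eq:color}) is built on the classical near-one-factorization
of $K_5$. The new feature is the term $\alpha^{i+2}+\alpha^{j+2}$,
which records $P$ in $z$. Because of it, only the last four positions
have to be told apart by colors, and the number of colors does not grow
with $n$.
\end{remark}

\subsection{Analysis of the construction}

\begin{theorem}
\label{thm:three}
For every $q$ and every $n\geq8$, Construction~A gives an
$(n,q^{2(n-3)}+\Gauss{n-3}{2},4,3)_q$ code. This code attains the bound
of Theorem~\ref{thm:first}.
\end{theorem}

\begin{IEEEproof}
Since $X_L\cap W=L$, the planes $X_L$ are distinct, and by
Lemma~\ref{lem:extend} they are at distance at least 4 from $\CMRD$.
Suppose that $\dim(X_L\cap X_{L'})\geq2$ for some $L\neq L'$, and mark
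the data of $L'$ by primes. As $L$ is a hyperplane of $X_L$, the space
$X_L\cap X_{L'}\cap W=L\cap L'$ is nonzero. Hence it has dimension one,
and $E=L+L'$ has dimension three. The two planes must also share a
vector outside $W$, which forces $c=c'$ and $z-z'\in E$. Thus the three
differences
$$
x-x',\qquad y-y',\qquad z-z'
$$
all lie in $E$. There are two cases.

\begin{itemize}
\item Case 1: $P=P'$. The vectors of $E$ which vanish on $P$ form a
one-dimensional space $\Span{w}$, since $L$ projects onto the two
coordinates in $P$. The three differences vanish on $P$, so they equal
$\lambda w$, $\mu w$, $\nu w$ with $\lambda,\mu,\nu\in\F_q$ and
$(\lambda,\mu)\neq(0,0)$. Subtract the two instances of~(\ref{eq:z})
and divide by $\varphi_P(w)\neq0$. The result is
$\nu=\lambda\alpha+\mu\alpha^2$, which is impossible since the minimal
polynomial of $\alpha$ has degree at least three.

\item Case 2: $P\neq P'$. Only three degrees occur in $E$, so we may
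assume that they are $s,a,b$, where $P=\{s,a\}$, $P'=\{s,b\}$, and
$a>b$. The three differences vanish beyond position $a$. This is clear
if $s<a$. If $s>a$, then $i=i'=s$, so the differences vanish at $s$ and
cannot have degree $s$.

Let $U=\Span{1,\alpha,\ldots,\alpha^{a-1}}$. If $w$ and $w'$ agree
beyond position $a$, then $\varphi_P(w)-\varphi_{P'}(w')\in U$. Indeed,
$P$ and $P'$ delete the same positions beyond $a$, and the same
positive number of positions among $0,\ldots,a$, so the entries beyond
$a$ cancel. Subtracting the two instances of~(\ref{eq:z}) now gives
$$
\alpha^{a+2}-\alpha^{b+2}\in U+\alpha U+\alpha^2U .
$$
Hence $\alpha$ is a root of a monic polynomial of degree $a+2$ over
$\F_q$, and so $a\geq m-4$. By~(\ref{eq:color}), $c-c'$ is congruent
modulo 5 to $a-\max\{b,m-5\}$. This number lies in $\{1,2,3,4\}$, which
contradicts $c=c'$.
\end{itemize}
Therefore the code has distance at least 4.
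\end{IEEEproof}

Theorem~\ref{thm:three} covers the parameters of both Construction~I
and Construction~II of~\cite{EtSi13}, and it improves on the latter.
Table~\ref{tab:sizes} shows two instances. The sizes are optimal among
codes which contain $\CMRD$; other codes can be larger~\cite{HKK,AHL}.

\begin{table}[h]
\centering
\caption{Sizes of $(n,M,4,3)_2$ codes which contain $\CMRD$}
\label{tab:sizes}
\begin{tabular}{|c|c|c|}
\hline
$n$ & Construction II of~\cite{EtSi13} & Construction A\\
\hline\hline
13 & 1221296 & 1222827\\ \hline
14 & 4885184 & 4892331\\ \hline
\end{tabular}
\end{table}

\section{Construction for $(8,M,4,4)_q$ codes}
\label{sec:four}

In this section we show that~(\ref{eq:second}) is attained for $n=8$
and $2k=4$. The code is Construction~III of~\cite{EtSi13}, written for
general $q$ as in the coset construction~\cite{HeKu}.

\subsection{Preliminaries for the construction}

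The construction uses a parallelism of $\cG_q(4,2)$, whose existence is
a theorem of Denniston~\cite{Den72} and Beutelspacher~\cite{Beu74}. It
is quoted without proof in~\cite{EtSi13}, and a reader who accepts it
can skip the proof below. For $q\geq3$ that proof is a coordinate form
of the classical parallelism with one Desarguesian spread and $q^2+q$
Hall spreads (see~\cite{JoPo}). For $q=2$ it is the smallest case of
Baker's construction~\cite{Bak76}.

\begin{lemma}
\label{lem:parallel}
The lines of $\F_q^4$ can be colored with $q^2+q+1$ colors so that
distinct lines of the same color meet trivially. Each color is then
used on exactly $q^2+1$ lines.
\end{lemma}

\begin{IEEEproof}
A color can be used on at most $(q^4-1)/(q^2-1)=q^2+1$ of the
$(q^2+1)(q^2+q+1)$ lines, so the second claim follows from the first.
We need a coloring in which a line is determined by its color and any
one of its nonzero vectors.

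Let $q\geq3$. Regard $F=\F_{q^2}$ as an affine plane over $\F_q$, and
let $N=\{\xi\in F:\xi^{q+1}=1\}$. On an affine line the equation of $N$
is quadratic, so it has at most two solutions there. Hence an affine
line through two points of $N$ contains a point $p\notin N$. Since
$|N|=q+1$, one of the $q+1$ affine lines through $p$ misses $N$. Call
it $\Lambda$.

Identify $\F_q^4$ with $F\times F$. The colors are a symbol $\infty$
and the $q^2+q$ affine lines of $F$. Every $\F_q$-linear map of $F$ is
uniquely of the form $x\mapsto ax+bx^q$, so each line $L$ of
$F\times F$ has exactly one of the following types.
\begin{enumerate}
\item $L$ is an $F$-subspace. Its color is $\infty$.
\item $L=\{(x,ax+bx^q):x\in F\}$ with $b\neq0$. Its color is
$a+b\Lambda$.
\item $L=\Span{(g,h),(0,w)}$ with $g,w\neq0$. Its color is
$(h+\F_qw)/g$, which is the set of ratios $y/x$ with $(x,y)\in L$ and
$x\neq0$.
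\end{enumerate}
Let $L$ have color $\Gamma$ and contain $(x,y)\neq(0,0)$. If
$\Gamma=\infty$, then $L=F\cdot(x,y)$. Assume that $\Gamma\neq\infty$.
If $x=0$, then $L$ has type~3 and we may take $w=y$. The direction of
$\Gamma$ determines $g$ up to a scalar in $\F_q$, and
$g\Gamma=h+\F_qw$ then determines $L$. If $x\neq0$, then
$$
\Gamma-y/x=
\begin{cases}
b(\Lambda-x^{q-1}) & \text{for type 2},\\
\F_q\,w/x & \text{for type 3}.
\end{cases}
$$
Since $x^{q-1}\in N$, only the second set contains 0, so the type is
determined. For type~3 we recover $\F_qw$, and hence $L$. For type~2 we
recover $b$, because an affine line which misses 0 is preserved by no
multiplier other than 1. Then $a=y/x-bx^{q-1}$.

For $q=2$, identify $\F_2^4$ with $\F_2\times\F_8$ and use the nonzero
elements of $\F_8$ as colors. Give $\Span{(0,x),(0,y)}$ the color
$xy(x+y)$, and $\Span{(1,x),(1,y)}$ the color $x^3+y^3$. Cubing
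permutes $\F_8$, so the colors are nonzero and the lines through
$(1,x)$ have distinct colors. For a line through $(0,p)$ write $x=p\xi$
and $y=p(\xi+1)$. Its color is $p^3(\xi^2+\xi)$ or $p^3(\xi^2+\xi+1)$,
respectively. The two forms cannot coincide, since $\xi^2+\xi$ has
trace 0 and 1 has trace~1. Finally, $\xi^2+\xi$ determines
$\{\xi,\xi+1\}$.
\end{IEEEproof}

\begin{remark}
\label{rem:small}
Lemma~\ref{lem:parallel} also gives the known codes which
attain~(\ref{eq:first}) for $k=3$ and $n=6,7$ (cf.~\cite{HoKi,ANT}).
Embed $W$ in $\F_q^4$, assign to the colors distinct one-dimensional
subspaces $\Span{u_c}$ of $\F_q^3$, and extend each line $L$ of $W$ of
color $c$ to $L+\Span{u_c||\mathbf{0}}$. Two such planes meet in
$\Span{u_c||\mathbf{0}}$ if their colors agree, and in $L\cap L'$
otherwise.
\end{remark}

\subsection{The construction and its analysis}

\textbf{Construction B:} Color the lines of $\F_q^4$ as in
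Lemma~\ref{lem:parallel}. For each ordered pair $(K,L)$ of lines of the
same color, with $K=L$ allowed, fix $\F_q$-linear identifications of
$K$ and of $\F_q^4/L$ with $\F_{q^2}$. For $\gamma\in\F_{q^2}$ let
$$
X_{K,L,\gamma}=\{u||w:\ u\in K,\ w\in\F_q^4,\ w+L=\gamma u\}.
$$
The code consists of an arbitrary $(8,4,2)_q$ $\CMRD$, all the
subspaces $X_{K,L,\gamma}$, and $W$.

\begin{theorem}
\label{thm:four}
For every $q$, Construction~B gives an
$(8,q^{12}+\Gauss{4}{2}(q^2+1)q^2+1,4,4)_q$ code. This code attains the
bound of Theorem~\ref{thm:second}.
\end{theorem}

\begin{IEEEproof}
The subspace $X=X_{K,L,\gamma}$ meets $W$ in $L$, and its projection to
the first four coordinates is $K$. So it has dimension four and
distance 4 from $W$. By Lemma~\ref{lem:extend}, both $X$ and $W$ are at
distance at least 4 from $\CMRD$.

Let $X'=X_{K',L',\gamma'}$ come from a different triple. If
$(K,L)=(K',L')$, then $\gamma u=\gamma'u$ forces $u=0$, so
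$X\cap X'=L$. Otherwise,
$$
\dim(X\cap X')\leq\dim(K\cap K')+\dim(L\cap L')\leq2 ,
$$
because if one summand is 2, then all four lines have the same color
and the other summand is 0. Thus the distance is at least~4. The number
of triples is $\Gauss{4}{2}(q^2+1)q^2$, which is the middle term
of~(\ref{eq:second}), and $\cA_q(4,4,4)=1$.
\end{IEEEproof}

\section{Conclusions and future research}
\label{sec:conclude}

The two bounds of Etzion and Silberstein and their attainment were
proved from first principles. In dimension three one formula works over
all fields, and the largest $(n,M,4,3)_q$ code which contains a given
lifted MRD code has exactly $q^{2(n-3)}+\Gauss{n-3}{2}$ codewords for
every $n\geq6$. The following questions are not answered here.
\begin{enumerate}
\item For $k\geq4$, can the codewords of an optimal
$(n-k,M,2(k-2),k-1)_q$ code always be extended so as to give equality
in~(\ref{eq:first})?
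\item Can a term which records the degrees, as in~(\ref{eq:z}), remove
the conditions on the field size from other constructions based on
pending dots?
\end{enumerate}

\end{document}
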